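\documentclass{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title{A short microscopic derivation of the one-dimensional Schr\"odinger equation with a nonlinear point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $N$ bosons on the line that interact in pairs through an impurity of size $\eps$. Adami and Lee proved that, starting from a factorized state, the one-particle density matrix is approximated in trace norm by the solution of the defocusing cubic Schr\"odinger equation with nonlinearity concentrated at a point. We give a short and elementary proof of their theorem, with a slightly better error bound. The many-body part consists of one commutator estimate and one application of Gr\"onwall's lemma to the resolvent of the number of excitations. It uses no Fock space, coherent states or auxiliary many-body dynamics. The one-body part uses the limit solution itself to control the singular forcing term.
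\end{abstract}

\section{Introduction}\label{sec:intro}

Schr\"odinger equations with a nonlinearity confined to a small region arose as models for resonant tunneling \cite{PJC91} and for scattering by a nonlinear center \cite{MA93}. When the region shrinks to a point, the defocusing cubic model in dimension one reads
\begin{equation}\label{eq:limit}
	\ii\partial_t\varphi_t=-\varphi_t''+\mu|\varphi_t(0)|^2\varphi_t(0)\,\delta,\qquad \varphi_0=\varphi,\qquad \mu>0.
\end{equation}
Its well-posedness was established in $H^1(\R)$ in \cite{AT01}, and globally in $L^2(\R)$ in \cite{HKV26}. It was obtained as a limit of regular nonlinear equations in \cite{CFNT14,HKV26}. We refer to \cite{T23} for a survey.

The derivation of \eqref{eq:limit} from a linear many-body dynamics is due to Adami and Lee \cite{AL25}, and we know of no other proof of their theorem. The purpose of this paper is to provide a much shorter one.

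We adopt the setting of \cite{AL25}, namely
\begin{equation}\label{eq:manybody}
	\Psi_{N,t}:=e^{-\ii tH_N}\varphi^{\otimes N},\qquad
	H_N:=-\sum_{j=1}^N\partial_{x_j}^2+\frac{\mu}{N}\sum_{1\le k<\ell\le N}w_\eps(x_k)\,w_\eps(x_\ell),
\end{equation}
where:
\begin{itemize}
	\item the impurity sits at the origin and has range $\eps\in(0,1)$;
	\item $w_\eps(x):=\eps^{-1}w(x/\eps)$, with $w\ge0$ a Schwartz function such that $\int_\R w=1$;
	\item the initial state $\varphi\in H^1(\R)$ is normalized in $L^2(\R)$.
\end{itemize}
The potential in $H_N$ is bounded and invariant under permutations. Thus $\Psi_{N,t}$ is the mild solution of the $N$-body Schr\"odinger equation, and it is symmetric in its $N$ variables. Our main result is the following.

\begin{theorem}\label{thm:main}
	Let $\gamma^{(1)}_{N,t}$ be the one-particle reduced density matrix of $\Psi_{N,t}$, with kernel
	\[
		\gamma^{(1)}_{N,t}(x,y):=\int_{\R^{N-1}}\dd X\,\Psi_{N,t}(x,X)\,\overline{\Psi_{N,t}(y,X)}.
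	\]
	Let $\varphi_t$ be the mild solution of \eqref{eq:limit}, that is, with $U(t):=e^{\ii t\partial_x^2}$,
	\begin{equation}\label{eq:mild}
		\varphi_t=U(t)\varphi-\ii\mu\int_0^t\dd s\;g_s\,U(t-s)\delta,\qquad g_s:=|\varphi_s(0)|^2\varphi_s(0).
	\end{equation}
	There are constants $C,K>0$, depending only on $\mu$, $w$ and $\|\varphi\|_{H^1}$, such that for all $N\ge1$, $0<\eps<1$ and $t\ge0$,
	\begin{equation}\label{eq:main}
		\Tr\Big|\gamma^{(1)}_{N,t}-|\varphi_t\rangle\langle\varphi_t|\Big|
		\le\frac{C}{N\eps^{3/2}}\,e^{Kt/\eps}+C\eps^{1/2}e^{Kt}.
	\end{equation}
\end{theorem}

Convergence follows at once.

\begin{corollary}\label{cor:convergence}
	Let $\eps$ and $t\ge0$ depend on $N$, with $\eps\to0$, $t=o(|\log\eps|)$ and $(1+t)/\eps=o(\log N)$ as $N\to\infty$. Then the left-hand side of \eqref{eq:main} tends to zero. In particular, if $\eps\to0$ and $\eps^{-1}=o(\log N)$, it tends to zero uniformly on bounded time intervals.
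\end{corollary}

\noindent\textit{Some comments on the statement:}
\begin{enumerate}[1)]
	\item Theorem \ref{thm:main} contains the main theorem of \cite{AL25}. There the left-hand side of \eqref{eq:main} is bounded by
	\begin{equation}\label{eq:AL}
		\frac CN\Big(1+\frac1{\eps^{3/2}}+\frac1{\eps^{37/2}N}+\frac1{\eps^{37}N^2}\Big)e^{K(1+\eps^{-1})t}+C\eps^{\eta}e^{Kt},
	\end{equation}
	with $\eta=1/4$ in Theorem 1.1 and with any $\eta<1/2$ in a subsequent remark. Each term of \eqref{eq:main} is at most the corresponding term of \eqref{eq:AL}, and the endpoint $\eta=1/2$ is now included.

	\item Corollary 1.2 of \cite{AL25} lists no condition on $t/\eps$. We have included one, since it is needed for the first term of either bound to vanish.

	\item Negative times follow by complex conjugation, with $|t|$ in place of $t$.
\end{enumerate}

As in \cite{AL25}, we pass through the \emph{concentrated Hartree equation}
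\begin{equation}\label{eq:hartree}
	\ii\partial_tu_t=-u_t''+\mu c_t\,w_\eps u_t,\qquad c_t:=\langle u_t,w_\eps u_t\rangle,\qquad u_0=\varphi,
\end{equation}
whose dependence on $\eps$ we omit from the notation. The simplification comes from three observations.

First, it suffices to bound the fraction $\alpha$ of particles outside the state $u_t$, as in the counting method of Pickl \cite{P11} and Knowles and Pickl \cite{KP10}. The trace distance is controlled by $\sqrt\alpha$, and the square root costs nothing here: in $2\sqrt\alpha\le\eps^{-1/2}\alpha+\eps^{1/2}$, the last term has the size of the short-range error. In \cite{AL25}, instead, the mean-field error at fixed $\eps$ is estimated to order $N^{-1}$, using the coherent state method of \cite{RS09} together with a parity argument. We neither need nor reprove that intermediate estimate.

Second, the number $\cN$ of particles outside $u_t$ obeys an operator inequality of Riccati type. Its Heisenberg derivative is bounded by $C\eps^{-1}(1+\cN+\cN^2/M)$, where $M=N\eps$. The substitution $\cN\mapsto\cN(1+\cN/M)^{-1}$ makes a scalar Riccati inequality linear, and by the resolvent identity it does the same for operators. This gives the rate $\eps^{-1}$ in the exponent, whereas the plain counting estimate gives $\eps^{-3/2}$.

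Third, the Duhamel term in \eqref{eq:mild} equals $\varphi_t-U(t)\varphi$, so it is bounded in $H^1(\R)$. Replacing $\delta$ by $w_\eps$ merely convolves this term with $w_\eps$, and the resulting error is estimated in one line.

Several ingredients have precedents. Weights that saturate at an intermediate number of excitations were introduced by Pickl \cite{P10}, who used $\min\{\cN/N^\lambda,1\}$; see also \cite{BPPS20}. The truncated dynamics of \cite{RS09,AL25} serve the same purpose. Our weight is the Yosida approximation of $\cN$, a standard tool in commutator arguments going back to works such as \cite{FL74}. Its advantage is that it needs no spectral decomposition of $\cN$ and no shifted weights. In the one-body part we keep the scheme of \cite{CFNT14,AL25}: a uniform $H^1$ bound, an Abel-type inequality for the pointwise error, and then the $L^2$ bound. The way we split the forcing term also appears in \cite[Section 4]{HKV26}. These works estimate differences of the Schr\"odinger kernel, which the third observation avoids.

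Section \ref{sec:1body} collects the uniform bounds for the two one-body equations, and Section \ref{sec:shortrange} compares their solutions. Section \ref{sec:meanfield} contains the many-body estimate, and Section \ref{sec:proof} concludes. The only non-textbook result that we quote is the well-posedness of \eqref{eq:mild}, which the statement already presupposes.

Throughout, $\langle\cdot,\cdot\rangle$ is the $L^2$ product, antilinear in the first entry. The symbol $\|\cdot\|$ stands for the $L^2$ norm or the operator norm, and $\|\cdot\|_p$ for the $L^p$ norm. Constants $C,C_0,K$ depend only on $\mu$, $w$ and $\|\varphi\|_{H^1}$, and $C$ may change from line to line. We use that $U(t)$ is unitary on every $H^s(\R)$, that $\|U(t)f\|_\infty\le|t|^{-1/2}\|f\|_1$, and that $\|f\|_\infty\le\|f\|_{H^1}$.

\section{Bounds on the one-body dynamics}\label{sec:1body}

For the limit equation we quote the following result.

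\begin{lemma}[{\cite[Theorems 7, 13 and 14]{AT01}}]\label{lem:AT}
	For $\mu>0$ and $\varphi\in H^1(\R)$, equation \eqref{eq:mild} has a unique solution in $C([0,\infty),H^1(\R))$. The quantities $\|\varphi_t\|$ and $\|\varphi_t'\|^2+\frac\mu2|\varphi_t(0)|^4$ are conserved. In particular $\|\varphi_t\|_{H^1}\le C$ for all $t\ge0$.
\end{lemma}

The concentrated Hartree equation is an ordinary differential equation in $H^1(\R)$ once the free flow is factored out.

\begin{lemma}[Concentrated Hartree equation]\label{lem:hartree}
	Equation \eqref{eq:hartree} has a unique global mild solution in $H^1(\R)$. The map $t\mapsto U(-t)u_t$ is $C^1$ with values in $H^1(\R)$, and for all $t\ge0$ and $0<\eps<1$,
	\[
		\|u_t\|=1,\qquad\|u_t\|_{H^1}\le C,\qquad 0\le c_t\le\|u_t\|_\infty^2\le C.
	\]
\end{lemma}

\begin{proof}
	Multiplication by $w_\eps$ is bounded on $H^1$, so $F(f):=\mu\langle f,w_\eps f\rangle w_\eps f$ is Lipschitz on bounded subsets of $H^1$. For $\widetilde u_t:=U(-t)u_t$, the mild form of \eqref{eq:hartree} is equivalent to
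	\begin{equation}\label{eq:ode}
		\ii\partial_t\widetilde u_t=U(-t)F\big(U(t)\widetilde u_t\big),\qquad\widetilde u_0=\varphi.
	\end{equation}
	By Picard's theorem there is a unique maximal $C^1$ solution, and it is global if its $H^1$ norm stays bounded. Since $U(t)$ is unitary and commutes with $\partial_x$, equation \eqref{eq:ode} gives
	\[
		\partial_t\|u_t\|^2=2\mu c_t\Im\langle u_t,w_\eps u_t\rangle=0,\qquad
		\partial_t\|u_t'\|^2=2\mu c_t\Im\langle u_t',(w_\eps u_t)'\rangle.
	\]
	Moreover, $u_t$ is continuous in $H^1$ and $C^1$ in $H^{-1}$, where it solves \eqref{eq:hartree}. Hence
	\[
		\partial_tc_t=2\Re\langle w_\eps u_t,\partial_tu_t\rangle=2\Im\langle(w_\eps u_t)',u_t'\rangle=-2\Im\langle u_t',(w_\eps u_t)'\rangle.
	\]
	Therefore $\|u_t'\|^2+\frac\mu2c_t^2$ is conserved. Since $w_\eps$ is a probability density, $0\le c_t\le\|u_t\|_\infty^2$. So the conserved quantity is at most $\|\varphi'\|^2+\frac\mu2\|\varphi\|_\infty^4$, and all claims follow.
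\end{proof}

\section{From the concentrated Hartree equation to the point interaction}\label{sec:shortrange}

Every $f\in H^1(\R)$ satisfies $|f(x-y)-f(x)|\le|y|^{1/2}\|f'\|$ and $\|f(\cdot-y)-f\|\le|y|\,\|f'\|$. Integrating these inequalities against $w_\eps$ and using $\eps<1$, we get
\begin{equation}\label{eq:mollifier}
	\int_\R\dd x\;w_\eps(x)|f(x)-f(0)|+\|w_\eps*f-f\|_\infty+\|w_\eps*f-f\|\le C\sqrt\eps\,\|f'\|.
\end{equation}

\begin{theorem}[Short-range limit]\label{thm:shortrange}
	For all $t\ge0$ and $0<\eps<1$ we have $\|u_t-\varphi_t\|\le C\sqrt\eps\,e^{Kt}$.
\end{theorem}

\begin{proof}
	Let $\chi_t:=\varphi_t-U(t)\varphi$ be the Duhamel term in \eqref{eq:mild}, where the integral converges in $H^{-1}$. Convolution with $w_\eps$ is bounded on $H^{-1}$, commutes with $U(t)$, and maps $\delta$ to $w_\eps$. Hence
	\[
		w_\eps*\chi_t=-\ii\mu\int_0^t\dd s\;g_s\,U(t-s)w_\eps.
	\]
	Subtracting this from Duhamel's formula for $u_t$, we obtain
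	\begin{equation}\label{eq:z}
		z_t:=u_t-U(t)\varphi-w_\eps*\chi_t=-\ii\int_0^t\dd s\;U(t-s)r_s,\qquad r_s:=\mu w_\eps\,(c_su_s-g_s).
	\end{equation}
	By Lemma \ref{lem:AT}, $\|\chi_t\|_{H^1}\le C$. Since $u_t-\varphi_t-z_t=w_\eps*\chi_t-\chi_t$, inequality \eqref{eq:mollifier} gives
	\begin{equation}\label{eq:close}
		\|u_t-\varphi_t-z_t\|_\infty+\|u_t-\varphi_t-z_t\|\le C\sqrt\eps.
	\end{equation}
	It remains to estimate $z_t$.

	Put $\rho(t):=\|z_t\|_\infty+\sqrt\eps$. This function is continuous and bounded on $[0,\infty)$ by Lemmata \ref{lem:AT} and \ref{lem:hartree}. We write
	\[
		c_su_s(x)-g_s=c_s\big(u_s(x)-\varphi_s(0)\big)+\varphi_s(0)\int_\R\dd y\;w_\eps(y)\big(|u_s(y)|^2-|\varphi_s(0)|^2\big).
	\]
	Using the uniform bounds on $u_s$ and $\varphi_s$, then \eqref{eq:mollifier} with $f=\varphi_s$, and finally \eqref{eq:close}, we find
	\begin{equation}\label{eq:r}
		\|r_s\|_1\le C\int_\R\dd x\;w_\eps(x)|u_s(x)-\varphi_s(0)|\le C\big(\|u_s-\varphi_s\|_\infty+\sqrt\eps\big)\le C_0\,\rho(s).
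	\end{equation}
	The dispersive estimate, applied in \eqref{eq:z}, now yields
	\[
		\rho(t)\le\sqrt\eps+C_0\int_0^t\dd s\,\frac{\rho(s)}{\sqrt{t-s}}.
	\]
	Thus the finite number $m:=\sup_{t\ge0}e^{-Kt}\rho(t)$ satisfies $m\le\sqrt\eps+C_0\sqrt{\pi/K}\,m$. The choice $K=4\pi C_0^2$ gives $\rho(t)\le2\sqrt\eps\,e^{Kt}$.

	Finally, by \eqref{eq:z}, $U(-t)z_t$ is $C^1$ in $L^2$ with derivative $-\ii U(-t)r_t$. Hence, by \eqref{eq:r},
	\[
		\|z_t\|^2=2\int_0^t\dd s\,\Im\langle z_s,r_s\rangle\le2\int_0^t\dd s\,\|z_s\|_\infty\|r_s\|_1\le2C_0\int_0^t\dd s\,\rho(s)^2\le C\eps\,e^{2Kt}.
	\]
	Together with \eqref{eq:close}, this proves the theorem.
\end{proof}

\section{From $N$ bosons to the concentrated Hartree equation}\label{sec:meanfield}

For a one-particle operator $A$, we write $A_j$ for $A$ acting on the variable $x_j$. In particular, $w_j$ is multiplication by $w_\eps(x_j)$. Omitting the time argument, we set
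\[
	p:=|u_t\rangle\langle u_t|,\qquad q:=1-p,\qquad\cN:=\sum_{j=1}^Nq_j,\qquad M:=N\eps.
\]
Then $0\le\cN\le N$, and $\langle\Phi,\cN\Phi\rangle=N\|q_1\Phi\|^2$ for every symmetric $\Phi\in L^2(\R^N)$. The difference between the interaction and the mean field is the bounded operator
\[
	D:=V-V^{\rm mf},\qquad V:=\frac\mu N\sum_{k<\ell}w_kw_\ell,\qquad V^{\rm mf}:=\mu c_t\sum_{j=1}^Nw_j.
\]

\subsection{A commutator estimate}

\begin{lemma}\label{lem:commutator}
	For every $t\ge0$ and every symmetric $\Phi\in L^2(\R^N)$,
	\[
		\big|\langle\Phi,[D,\cN]\Phi\rangle\big|\le\frac C\eps\Big\langle\Phi,\Big(1+\cN+\frac{\cN^2}M\Big)\Phi\Big\rangle.
	\]
\end{lemma}

\begin{proof}
	Let $b:=p\,w_\eps q$. Since $p\,w_\eps p=c_tp$, we have
	\begin{equation}\label{eq:blocks}
		[w_\eps,q]=b-b^*,\qquad w_\eps-c_t=b+b^*+q(w_\eps-c_t)q.
	\end{equation}
	By Lemma \ref{lem:hartree}, $\|b\|\le\|w_\eps u_t\|\le\|w_\eps\|\,\|u_t\|_\infty\le C\eps^{-1/2}$. Since $b=bq$, it follows that
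	\begin{equation}\label{eq:b}
		\|b_1\Phi\|^2\le\frac C\eps\|q_1\Phi\|^2=\frac C{N\eps}\langle\Phi,\cN\Phi\rangle.
	\end{equation}

	The terms of $D$ that involve $x_1$ add up to $\frac\mu Nw_1Z$, where
	\[
		Z:=\sum_{\ell=2}^Nw_\ell-Nc_t
	\]
	is self-adjoint and does not act on $x_1$. By the symmetry of $\Phi$ and \eqref{eq:blocks},
	\begin{equation}\label{eq:factorized}
		\big|\langle\Phi,[D,\cN]\Phi\rangle\big|=N\big|\langle\Phi,[D,q_1]\Phi\rangle\big|=\mu\big|\langle\Phi,(b_1-b_1^*)Z\Phi\rangle\big|\le2\mu\,\|b_1\Phi\|\,\|Z\Phi\|.
	\end{equation}

	To bound $\|Z\Phi\|$, we use \eqref{eq:blocks} to write
	\[
		Z=T+T^*+S-c_t,\qquad T:=\sum_{\ell=2}^Nb_\ell,\qquad S:=\sum_{\ell=2}^N\big(q(w_\eps-c_t)q\big)_\ell.
	\]
	By symmetry, $\|T\Phi\|\le N\|b_1\Phi\|$. Moreover $[T,T^*]=\sum_{\ell\ge2}[b_\ell,b_\ell^*]\le N\|b\|^2$. Hence, by \eqref{eq:b},
	\[
		\|T\Phi\|^2+\|T^*\Phi\|^2=2\|T\Phi\|^2+\langle\Phi,[T,T^*]\Phi\rangle\le\frac{CN}\eps\langle\Phi,(1+\cN)\Phi\rangle.
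	\]
	Next, $\|w_\eps-c_t\|_\infty\le C\eps^{-1}$ gives $\pm S\le C\eps^{-1}\cN$. The self-adjoint operator $S$ commutes with every $q_j$, and so with $\cN$. Therefore
	\[
		S^2\le\frac C{\eps^2}\,\cN^2=\frac{CN}\eps\,\frac{\cN^2}M.
	\]
	Finally $c_t^2\le C\le CN/\eps$. Altogether,
	\begin{equation}\label{eq:Z}
		\|Z\Phi\|^2\le\frac{CN}\eps\Big\langle\Phi,\Big(1+\cN+\frac{\cN^2}M\Big)\Phi\Big\rangle.
	\end{equation}
	Inserting \eqref{eq:b} and \eqref{eq:Z} into \eqref{eq:factorized} proves the lemma.
\end{proof}

\subsection{Growth of the number of excitations}

\begin{proposition}\label{prop:counting}
	For all $N\ge1$, $0<\eps<1$ and $t\ge0$ we have $\langle\Psi_{N,t},\cN\Psi_{N,t}\rangle\le2\eps^{-1}e^{Kt/\eps}$.
\end{proposition}

\begin{proof}
	Write $\Psi:=\Psi_{N,t}$ and define
	\[
		R:=\Big(1+\frac\cN M\Big)^{-1},\qquad\beta(t):=\langle\Psi,\cN R\,\Psi\rangle=M\big(1-\langle\Psi,R\Psi\rangle\big).
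	\]
	Since $\Psi_{N,0}=u_0^{\otimes N}$, we have $\beta(0)=0$.

	We differentiate $\beta$ in the interaction picture, where all operators are bounded. Let $\widetilde\Psi:=U(-t)^{\otimes N}\Psi$, and let $\widetilde A:=U(-t)^{\otimes N}A\,U(t)^{\otimes N}$ for an $N$-body operator $A$. Then $\widetilde\Psi$ is $C^1$ in $L^2$, with $\ii\partial_t\widetilde\Psi=\widetilde V\widetilde\Psi$. The operator $\widetilde\cN$ is built from $\widetilde u_t$ as $\cN$ is built from $u_t$. By \eqref{eq:ode} it is $C^1$ in operator norm, with $\ii\partial_t\widetilde\cN=[\widetilde V^{\rm mf},\widetilde\cN]$. Its resolvent $\widetilde R$ then satisfies the same equation. Consequently
	\[
		\partial_t\langle\Psi,R\Psi\rangle=\ii\langle\Psi,[D,R]\Psi\rangle.
	\]
	The resolvent identity $[D,R]=-M^{-1}R\,[D,\cN]\,R$ turns this into
	\[
		\partial_t\beta=\ii\,\langle R\Psi,[D,\cN]\,R\Psi\rangle.
	\]
	The vector $R\Psi$ is symmetric, so Lemma \ref{lem:commutator} applies to it. Since
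	\[
		R\Big(1+\cN+\frac{\cN^2}M\Big)R=R^2+\cN R\le1+\cN R,
	\]
	we obtain $\partial_t\beta\le K\eps^{-1}(1+\beta)$. By Gr\"onwall's lemma, $1+\beta(t)\le e^{Kt/\eps}$.

	Finally, $\cN\le N$ gives $1+\cN/M\le1+\eps^{-1}\le2\eps^{-1}$. Hence $\cN\le2\eps^{-1}\cN R$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
	Let $\gamma:=\gamma^{(1)}_{N,t}$ and $\alpha:=\Tr(q\gamma)=\|q_1\Psi_{N,t}\|^2\in[0,1]$. By Proposition \ref{prop:counting},
	\begin{equation}\label{eq:alpha}
		\alpha=\frac1N\langle\Psi_{N,t},\cN\Psi_{N,t}\rangle\le\frac2{N\eps}\,e^{Kt/\eps}.
	\end{equation}
	We recall the standard way to pass from $\alpha$ to the trace norm (compare \cite[Section 2]{KP10}). Since $p\gamma p=(1-\alpha)p$, we have $\gamma-p=-\alpha p+p\gamma q+q\gamma$. The Cauchy--Schwarz inequality for Hilbert--Schmidt operators gives
	\[
		\Tr|p\gamma q|\le\Tr|q\gamma|\le\|q\gamma^{1/2}\|_{\rm HS}\,\|\gamma^{1/2}\|_{\rm HS}=\sqrt\alpha.
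	\]
	Therefore, by the arithmetic--geometric mean inequality and \eqref{eq:alpha},
	\begin{equation}\label{eq:first}
		\Tr|\gamma-p|\le3\sqrt\alpha\le\frac32\Big(\frac\alpha{\sqrt\eps}+\sqrt\eps\Big)\le\frac3{N\eps^{3/2}}\,e^{Kt/\eps}+\frac32\sqrt\eps.
	\end{equation}
	On the other hand, $p-|\varphi_t\rangle\langle\varphi_t|=|u_t-\varphi_t\rangle\langle u_t|+|\varphi_t\rangle\langle u_t-\varphi_t|$, and both $u_t$ and $\varphi_t$ are unit vectors. So Theorem \ref{thm:shortrange} yields
	\begin{equation}\label{eq:second}
		\Tr\big|p-|\varphi_t\rangle\langle\varphi_t|\big|\le2\|u_t-\varphi_t\|\le C\sqrt\eps\,e^{Kt}.
	\end{equation}
	Adding \eqref{eq:first} and \eqref{eq:second}, with the larger of the two constants $K$, we obtain \eqref{eq:main}.
\end{proof}

\end{document}
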